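\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\cS}{{\cal S}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cC}{{\cal C}}

\title{The tachyon non-linear $\beta$-function to all orders\\ and the map from boundary to cubic string field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain the non-linear $\beta$-function of the open bosonic string tachyon to all orders in the field and, at each order, to all orders in derivatives. Its coefficients are finite sums over trees. We prove that the poles at all tachyon resonances cancel in these sums, so that the only singularities left are resonances with the massive states of even level. The same is true of the Witten-Shatashvili action $S$ and of a symmetric metric for which the flow is the gradient of $S$. The vertices of $S$ are then finite at generic on-shell momenta, and its tree diagrams add up to the Koba-Nielsen amplitude for any number of tachyons. From this and from the known perturbation theory of cubic string field theory we construct, to all orders, a field redefinition between the two off-shell tachyon actions. It is holomorphic on a domain that contains zero momentum and a dense part of the mass-shell, and it has no tachyon poles. Such a redefinition exists if and only if $S$ is normalized by the D25-brane tension.
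\end{abstract}

\noindent{\it Keywords:} string field theory, renormalization group, tachyon condensation.

\section{Introduction}

The open bosonic string has two classical off-shell descriptions. Cubic string field theory \cite{W86} is built around a fixed conformal background and its Feynman diagrams give the string amplitudes. Boundary string field theory \cite{W92,W93,Sh} is defined on the space of boundary interactions on the disk. It yields the exact tachyon potential and the D-brane tensions \cite{GS,KMM,Ts}, as required by Sen's conjectures \cite{Sen}. The two are expected to be one theory written in different variables.

The Witten-Shatashvili (WS) action of the boundary theory is related to the disk partition function $Z$ and to the renormalization group (RG) flow of the couplings by
\begin{equation}
S=\Big(1-\beta^i\frac{\partial}{\partial g^i}\Big)Z\ ,\qquad
\frac{\partial S}{\partial g^i}=-G_{ij}\beta^j\ .
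\label{ws}
\end{equation}
How useful these equations are depends on the choice of coordinates. The normal-ordered tachyon coupling has a linear $\beta$-function, but it is a singular coordinate at a resonance, where the anomalous dimensions of several couplings add up to that of another \cite{Sh}. On-shell scattering always takes place at a resonance. With this coordinate the cubic vertex has no limit on the mass-shell \cite{Fr} and the map to the cubic theory is singular \cite{KMM}.

Coletti, Forini, Grignani, Nardelli and Orselli \cite{CFGNO}, building on \cite{KS}, used instead a renormalized field $T_R$ for which
\begin{equation}
Z=K\int d^{26}x\,(1-T_R)\ ,\qquad S=K\int d^{26}x\,(1-T_R+\beta^T)\ .
\label{sws}
\end{equation}
They computed $\beta^T$ through third order in $T_R$, and separately through second order in derivatives. They recovered the three- and four-tachyon amplitudes from $\beta^T=0$ and the three-tachyon amplitude from $S$. They also matched $S$ to the cubic theory through third order and found that $K$ is the D25-brane tension $T_{25}$, in agreement with \cite{GhS}. That field redefinition was studied further, at the same order, in \cite{CST}.

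Some general results have appeared since. The gradient formula in (\ref{ws}) was checked to third order in the presence of resonances \cite{Kon} and was derived for renormalized boundary theories in \cite{FK}. Chiaffrino and Sachs \cite{CS} argued that, for arbitrary on-shell states, the vertices of the boundary theory equal the complete tree amplitudes, so that the two string field theories are equivalent in the sense that their amplitudes agree. Such vertices contain all the exchange poles, and the higher non-linear terms for a generic off-shell perturbation were left undetermined. Related all-order results exist for closed strings \cite{AW} and for flows near a critical dimension \cite{Re}. To our knowledge it has remained open whether $T_R$ is a regular coordinate beyond the lowest orders, where resonances overlap, and whether the two off-shell actions are related by a redefinition without tachyon poles.

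In this paper we answer both questions. We shall show that the coefficient of $T_R^n$ in $\beta^T$ is $(-1)^{n-1}B_n/n!$, where for $n\geq2$
\begin{equation}
B_n(k_1,\dots,k_n)=\sum_{\theta}(-1)^{|\theta|-1}\,\sigma(P_{\rm root})\prod_{v\in\theta}I(P_v)\ .
\label{main}
\end{equation}
The sum runs over rooted trees $\theta$ with $n$ labelled leaves and $|\theta|$ vertices. $P_v$ stands for the momenta entering the vertex $v$, $I$ is their integrated correlator on the circle and $\sigma$ is the mismatch of anomalous dimensions. The separate terms of (\ref{main}) have poles at the tachyon resonances. We shall prove that all these poles cancel, for every $n$ and for arbitrary off-shell momenta. The same cancellation holds for the vertices of $S$ and for the metric.

We shall then show that the tree diagrams of $S$, with non-vanishing exchange graphs, give the $N$-tachyon amplitude for every $N$. Finally we shall prove that for $K=T_{25}$ the action $S$ is mapped to the tachyon effective action of the cubic theory by a regular field redefinition, to all orders. This last step uses two published properties of the cubic theory, which are stated in section 6. Along the way we give the four- and six-derivative terms of $\beta^T$ to all orders in the field, and we trace the 8\% error in the soliton tension of \cite{CFGNO} to the derivative truncation.

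Expansions in the field are formal power series throughout. Their coefficients are exact functions of the momenta.

\section{Boundary string field theory}

We set $\alpha'=1$ and follow the conventions of \cite{CFGNO}. On the boundary of the unit disk $X(\tau)=x+\xi(\tau)$, where $x$ is the zero mode and
\begin{equation}
\langle\xi^\mu(\tau)\xi^\nu(0)\rangle=\delta^{\mu\nu}D(\tau)\ ,\qquad
D(\tau)=-\log\Big(4\sin^2\frac{\tau}{2}\Big)=\sum_{n\neq0}\frac{e^{in\tau}}{|n|}\ .
\label{prop}
\end{equation}
With a cut-off $\epsilon=e^{-t}$, normal ordering replaces the bare tachyon by $\phi(k)=\epsilon^{k^2-1}T(k)$, which flows linearly,
\begin{equation}
\frac{d\phi(k)}{dt}=\lambda(k)\phi(k)\ ,\qquad \lambda(k)=1-k^2\ .
\label{lin}
\end{equation}
The renormalized field and its $\beta$-function are
\begin{equation}
1-T_R(x)=\Big\langle\exp\Big(-\int_0^{2\pi}\frac{d\tau}{2\pi}:\!\phi(x+\xi(\tau))\!:\Big)\Big\rangle\ ,
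\qquad \beta^T=\frac{dT_R}{dt}\ ,
\label{tr}
\end{equation}
where $\beta^T$ is to be expressed in terms of $T_R$. The action $S=(1-d/dt)Z$ is then (\ref{sws}). Integrals over the circle are defined by analytic continuation in the momenta.

To avoid alternating signs we use $u=-\phi$ and $U=-T_R$. For a symmetric kernel $F_n$ we write
\begin{equation}
F_n(u^n)=\int\prod_{i=1}^n dk_i\,u(k_i)e^{ik_ix}\;F_n(k_1,\dots,k_n)\ .
\end{equation}
For a set $b$ of labels, $k_b=\sum_{i\in b}k_i$ and $\lambda_b=\lambda(k_b)$. A {\it family} is a collection $P=\{b_1,\dots,b_m\}$ of disjoint non-empty sets of labels, and $F(P)=F_m(k_{b_1},\dots,k_{b_m})$. When a set $b$ is the argument of a kernel it stands for the family of its single labels. If the series $\sum_nH_n(u^n)/n!$ is substituted in $\sum_nF_n/n!$, the resulting kernel on a set $A$ of labels is
\begin{equation}
\sum_{P}F(P)\prod_{b\in P}H(b)\ ,
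\label{comp}
\end{equation}
where $P$ runs over the partitions of $A$.

\section{Partition function on the disk and its resonances}

Expanding (\ref{tr}) gives
\begin{equation}
U=\sum_{n\geq1}\frac{1}{n!}I_n(u^n)\ ,\qquad
I_n=\int_0^{2\pi}\prod_{i=1}^n\frac{d\tau_i}{2\pi}\prod_{i<j}\big|e^{i\tau_i}-e^{i\tau_j}\big|^{2a_{ij}}\ ,
\label{In}
\end{equation}
with $a_{ij}=k_ik_j$. One has $I_1=1$ and $I_2=\Gamma(1+2a_{12})/\Gamma^2(1+a_{12})$. The integral $I_3$ is also a product of $\Gamma$-functions \cite{Fr,CFGNO}. We shall not need the values of the higher integrals, only their singularities. We treat the $a_{ij}$, $i<j$, as independent complex variables.

The mismatch of anomalous dimensions of a family is
\begin{equation}
\sigma(P)=\sum_{r=1}^m\lambda(k_{b_r})-\lambda\Big(\sum_{r=1}^mk_{b_r}\Big)=m-1+2\sum_{r<s}k_{b_r}k_{b_s}\ .
\label{sigma}
\end{equation}
A coupling of level $\ell$ has anomalous dimension $1-k^2-\ell$. For $m\geq2$ we therefore call the hyperplane $\sigma(P)=0$ a {\it tachyon resonance}, and the hyperplanes $\sigma(P)=-2,-4,\dots$ {\it massive resonances}.

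Two properties of $\sigma$ will be used. First, if $Q\subset P$ and $P/Q$ is the family in which the members of $Q$ are replaced by their union, then
\begin{equation}
\sigma(P)=\sigma(Q)+\sigma(P/Q)\ .
\label{add}
\end{equation}
Second, different families give non-parallel hyperplanes. Indeed $a_{ij}$ appears in $\sigma(P)$ exactly when $i$ and $j$ lie in different members of $P$, and the list of these pairs determines $P$.

The singularities of (\ref{In}) are derived in Appendix A, with the following result. {\it $I(P)$ is meromorphic. Its poles are at most simple and lie on the hyperplanes $\sigma(Q)=0,-2,-4,\dots$, where $Q\subset P$ has at least two members. At a tachyon resonance the residue factorizes,}
\begin{equation}
\sigma(Q)\,I(P)\Big|_{\sigma(Q)=0}=R(Q)\,I(P/Q)\ .
\label{res}
\end{equation}
The factor $R$ depends only on the momenta in $Q$. For $m$ momenta it is a sum over their $m!$ orderings $o$,
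\begin{equation}
R_m=\frac{1}{(2\pi)^{m-1}}\sum_o\cA_o\ ,\qquad
\cA_o=\int_{0=x_{o(1)}<\dots<x_{o(m)}=1}d^{m-2}x\prod_{i<j}|x_i-x_j|^{2a_{ij}}\ .
\label{R}
\end{equation}
For example $R_2=1/\pi$.

\section{$\beta$-function}

Let $dU/dt=B(U)=\sum_nB_n(U^n)/n!$, so that
\begin{equation}
\beta^T=\sum_{n\geq1}\frac{(-1)^{n-1}}{n!}B_n(T_R^n)\ ,\qquad B_1=\lambda(k)\ .
\end{equation}
By (\ref{lin}), the derivative $d/dt$ multiplies the kernel $I_n$ in (\ref{In}) by $\sum_i\lambda_i$. Subtracting $\lambda U$ we get
\begin{equation}
B(U)=\lambda U+\sum_{n\geq2}\frac{1}{n!}\tilde I_n(u^n)\ ,\qquad \tilde I(P)=\sigma(P)I(P)\ .
\label{Bu}
\end{equation}
It remains to express $u$ in terms of $U$.

By a tree on $A$ we mean a rooted tree whose leaves are labelled by $A$ and in which every vertex has at least two branches. Leaves are not counted as vertices, and the branches are unordered. The sets of leaves on the branches of a vertex $v$ form a family $P_v$. We iterate the equation $u=U-\sum_{n\geq2}I_n(u^n)/n!$ with the rule (\ref{comp}). Each step partitions a set of labels and supplies a factor $-I$, so that the kernel of $u(U)$ on $A$ is
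\begin{equation}
\sum_\theta\ \prod_{v\in\theta}\big(-I(P_v)\big)\ .
\label{inv}
\end{equation}
Substitution in (\ref{Bu}) joins such trees at a root of weight $\tilde I$. The result is (\ref{main}),
\begin{equation}
B(A)=\sum_\theta\tilde I(P_{\rm root})\prod_{v\neq{\rm root}}\big(-I(P_v)\big)\ ,\qquad |A|\geq2\ .
\label{tree}
\end{equation}
Writing $12$ for $k_1+k_2$ and so on, the first cases are
\begin{align}
B_2&=\tilde I(1,2)=\frac{\Gamma(2+2a_{12})}{\Gamma^2(1+a_{12})}\ ,\qquad
B_3=\tilde I(1,2,3)-\sum_{3}\tilde I(12,3)I(1,2)\ ,\nonumber\\
B_4&=\tilde I(1,2,3,4)-\sum_6\tilde I(12,3,4)I(1,2)-\sum_4\tilde I(123,4)I(1,2,3)\nonumber\\
&\quad+\sum_3\tilde I(12,34)I(1,2)I(3,4)+\sum_{12}\tilde I(123,4)I(12,3)I(1,2)\ .
\end{align}
The number under each sum counts the inequivalent relabellings. $B_2$ and $B_3$ are the coefficients found in \cite{CFGNO}.

We now prove the basic property of (\ref{tree}). {\it For every $n$, $B_n$ is holomorphic outside the massive resonances. In particular it has no singularity at a tachyon resonance, or at an intersection of any number of them, away from the massive ones.}

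By section 3 the only other candidate poles are the hyperplanes $\sigma(Q)=0$. Fix a family $Q$ and a generic point of its hyperplane. Since different families give different hyperplanes, a tree can be singular there only if $Q\subset P_v$ for some vertex $v$. There is at most one such vertex, so the pole is at most simple. If $v$ is the root and $P_v=Q$, the factor $\sigma(P_{\rm root})$ removes the pole. The other singular trees are of two kinds:
\begin{itemize}
\item[(i)] $Q$ is a proper subfamily of $P_v$;
\item[(ii)] $Q=P_v$ and $v$ is not the root.
\end{itemize}
Given a tree of the first kind, detach the branches $Q$ from $v$, attach them to a new vertex, and make this vertex a branch of $v$. This gives a tree of the second kind. Contracting the new edge undoes the operation, so the two kinds are in one-to-one correspondence.

The two trees of a pair have the same factors at all the other vertices. If $v$ is not the root, the factors in which they differ combine into
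\begin{equation}
-I(P_v)+I(P_v/Q)\,I(Q)\ .
\end{equation}
By (\ref{res}) the residue of $I(P_v)$ is $R(Q)I(P_v/Q)$ and that of $I(Q)$ is $R(Q)$, so the poles cancel. If $v$ is the root the combination is
\begin{equation}
\sigma(P_v)I(P_v)-\sigma(P_v/Q)I(P_v/Q)\,I(Q)\ ,
\end{equation}
and the poles cancel again, because $\sigma(P_v)=\sigma(P_v/Q)$ on the hyperplane by (\ref{add}).

Outside the massive resonances, $B_n$ is thus holomorphic except possibly on intersections of two or more hyperplanes. These form an analytic set of complex codimension two, and a holomorphic function always extends across such a set. This completes the proof.

The pairing is of the kind familiar from the forest formula of renormalization theory \cite{Zi,CK}. Here no counterterms are chosen, since the subtractions come from inverting (\ref{tr}). The massive resonances cannot be dropped from the statement, as $B_2$ already has poles at $\sigma=-2,-4,\dots$

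The same method gives the derivative expansion. It is simplest in terms of $W=-\log(1-T_R)$, for which $\beta^T=e^{-W}\beta^W$. By (\ref{tr}), $-W$ is a sum of connected graphs, with a derivative of $-\phi$ at each vertex and a propagator $D$ on each edge. Normal ordering excludes self-contractions. A graph that can be disconnected by cutting one edge vanishes, because $D$ has no zero mode. Each edge carries two derivatives, so finitely many graphs contribute at each order.

Through six derivatives, the graphs with more than one vertex are the double edge, the triple edge and the triangle. Their integrals are $2\zeta(2)$, $12\zeta(3)$ and $2\zeta(3)$. The first two follow from $I_2=1+\zeta(2)a^2-2\zeta(3)a^3+\dots$ and the third from (\ref{prop}). The symmetry factors are $4$, $12$ and $6$. With subscripts denoting derivatives,
\begin{equation}
W=\phi-\frac{\zeta(2)}{2}\phi_{\mu\nu}\phi_{\mu\nu}-\zeta(3)\phi_{\mu\nu\rho}\phi_{\mu\nu\rho}
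+\frac{\zeta(3)}{3}\phi_{\mu\nu}\phi_{\nu\rho}\phi_{\rho\mu}+O(\partial^8)\ .
\end{equation}
As in (\ref{Bu}), $\beta^W-(1+\triangle)W$ is obtained by acting on each term with $\sigma=n-1-2\sum_{i<j}\partial_i\cdot\partial_j$. At this order $\phi$ can then be replaced by $W$, and
\begin{align}
\beta^W={}&W+\triangle W-\frac{\zeta(2)}{2}W_{\mu\nu}W_{\mu\nu}+\big(\zeta(2)-\zeta(3)\big)W_{\mu\nu\rho}W_{\mu\nu\rho}\nonumber\\
&+\frac{2\zeta(3)}{3}W_{\mu\nu}W_{\nu\rho}W_{\rho\mu}+O(\partial^8)\ .
\label{betaW}
\end{align}
This holds to all orders in $T_R$. The first two terms are the result of \cite{CFGNO}.

\section{Witten-Shatashvili action and scattering amplitudes}

In (\ref{sws}) the term linear in the field is a total derivative. Hence
\begin{equation}
S=K\,({\rm Vol}-\cS)\ ,\qquad
\cS=\sum_{N\geq2}\frac{1}{N!}\int d^{26}x\,B_N(U^N)=\sum_{N\geq2}\frac{1}{N!}\int d^{26}x\,\tilde I_N(u^N)\ ,
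\label{calS}
\end{equation}
and the vertices of $\cS$ are the kernels (\ref{tree}) at zero total momentum. Momentum conservation leaves the $a_{ij}$ free and fixes
\begin{equation}
\lambda_i=1+\sum_{j\neq i}a_{ij}\ .
\label{li}
\end{equation}
The kinetic term is
\begin{equation}
\kappa(\lambda)=\lambda\,g(\lambda)\ ,\qquad
g(\lambda)=\frac{\Gamma(1+2\lambda)}{2\,\Gamma^2(1+\lambda)}=\frac{4^\lambda\,\Gamma(\lambda+\frac12)}{2\sqrt\pi\,\Gamma(\lambda+1)}\ ,\qquad g(0)=\frac12\ .
\label{g}
\end{equation}

We first show that {\it for $N\geq3$ no massive resonance contains the mass-shell $\lambda_1=\dots=\lambda_N=0$, so that every vertex is holomorphic near a generic on-shell point.} Let $P=\{b_1,\dots,b_m\}$ and let $c$ be the set of remaining labels. Then $\sigma(P)=\sum_r\lambda_{b_r}-\lambda_c$, where $\lambda_c=1$ if $c$ is empty.

Suppose that at least three of the sets $b_1,\dots,b_m,c$ are non-empty. Their momenta are the sides of a closed polygon. Give unit length to the sides that consist of one label, and independent lengths close to one to the others. Each of the latter can be written as a sum of the required number of unit vectors, which gives an on-shell configuration. Thus $\sigma(P)$ is constant on-shell only if all the non-empty sets are single labels, and it then equals $0$ or $-1$. If only two sets are non-empty, $\sigma(P)=2\lambda_{b_1}-1$, which is either non-constant or equal to $-1$. This proves the claim. The argument uses only two dimensions, so the Gram constraints of 26 dimensions do not affect it.

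Next we construct the metric. Set $\tau_1=0$ in (\ref{In}), call the integrand $\rho$, and take ${\rm Re}\,a_{ij}$ large. From $(\sin\tau_i-\sin\tau_j)\cot\frac{\tau_i-\tau_j}{2}=\cos\tau_i+\cos\tau_j$ and (\ref{li}) we get
\begin{equation}
\sum_{j\geq2}\frac{\partial}{\partial\tau_j}\big(\rho\sin\tau_j\big)=\Big(\lambda_1-1+\sum_{j\geq2}\lambda_j\cos\tau_j\Big)\rho\ .
\end{equation}
The left side integrates to zero. At zero total momentum $\sigma=\sum_i\lambda_i-1$, and so
\begin{equation}
\tilde I_N=\sum_{j\geq2}\lambda_j\,J^{1j}_N\ ,\qquad J_N^{pq}=\frac12\,I_N\Big|_{a_{pq}\to a_{pq}+1}\ .
\label{ward}
\end{equation}
By analytic continuation this holds for all $a_{ij}$. The kernel $J^{pq}$ is the correlator with an insertion of $2\sin^2\frac{\tau_p-\tau_q}{2}$. It is the usual metric of the boundary theory, and (\ref{ward}) is the known gradient formula in the linear coordinates \cite{W93,Sh,KMM}. Both sides have poles at tachyon resonances.

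In the coordinate $U$, eq.~(\ref{ward}) becomes
\begin{equation}
\delta\cS=G\big(\delta U,B(U)\big)\ ,\qquad\mbox{that is}\qquad \delta S=-K\,G(\delta T_R,\beta^T)\ ,
\label{grad}
\end{equation}
where $G$ is the symmetric form obtained by transforming $J$ with (\ref{inv}). Label its two arguments by $p$ and $q$, and the background fields by $A$. Its kernel is
\begin{equation}
G(p,q;A)=\sum_\theta J^{pq}(P_{\rm root})\prod_{v\neq{\rm root}}\big(-I(P_v)\big)\ .
\label{G}
\end{equation}
The sum is over the trees on $\{p,q\}\cup A$ in which $p$ and $q$ lie on different branches of the root, and $J^{pq}$ refers to those two branches. The term of order zero in the field is $g(\lambda)$, which is finite and non-zero on-shell.

{\it The kernels (\ref{G}) are also holomorphic outside the massive resonances.} Consider again a hyperplane $\sigma(Q)=0$. If the union of $Q$ contains both $p$ and $q$, then $Q$ can only occur at the root. There the shift in (\ref{ward}) replaces $\sigma(Q)$ by $\sigma(Q)+2$, so there is no pole. Otherwise (\ref{res}) holds for $J^{pq}$ as it does for $I$, and the pairing of section 4 keeps $p$ and $q$ on different branches of the root. The residues then cancel as before.

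We can now compute the amplitudes. Consider any action $\sum_N\int V_N(U^N)/N!$ whose kinetic term $V_2=\kappa$ has a simple zero at $\lambda=0$. Let $M_N$ be the sum of its amputated on-shell tree diagrams, with vertices $V_N$ and propagator $-1/\kappa$. Put the momenta in $A=\{1,\dots,N-1\}$ on-shell, keep $\lambda_N\neq0$, and look for a solution of the equation of motion of the form
\begin{equation}
U=\sum_{\emptyset\neq b\subset A}U(b)\,e^{ik_bx}\prod_{i\in b}\eta_i\ ,\qquad \eta_i^2=0\ ,\qquad U(\{i\})=1\ .
\label{pert}
\end{equation}
The equation of motion is the Berends-Giele recursion \cite{BG}
\begin{equation}
\kappa(\lambda_b)\,U(b)=-\sum_PV(-k_b,P)\prod_{b'\in P}U(b')\ ,
\label{bg}
\end{equation}
where $P$ runs over the partitions of $b$ into at least two sets. Its iteration produces each tree diagram once, so that
\begin{equation}
M_N=-\lim_{\lambda_N\to0}\kappa(\lambda_N)\,U(A)\ .
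\label{lsz}
\end{equation}

For the action $\cS$ the recursion can be solved exactly. The field $u=\sum_i\eta_ie^{ik_ix}$ does not flow. The corresponding $U$ therefore satisfies $B(U)=0$, and by (\ref{grad}) it solves the equation of motion. Its components are
\begin{equation}
U(b)=I(b)\ .
\end{equation}
These substitutions are legitimate at a generic point of the locus $\lambda_1=\dots=\lambda_{N-1}=0$. The kernels of $B$ and $G$ are finite there, because the locus contains the mass-shell. The $I(b)$ are finite because, for $b'\subset A$ with $|b'|\geq2$, the function $\sigma(b')=-\lambda_{b'}$ is not constant on it.

Since $\sigma(A)=-\lambda_N$, eqs.~(\ref{lsz}), (\ref{g}) and (\ref{res}) give $M_N=g(0)R(A)$, that is
\begin{equation}
M_N=\frac{\cA_N}{(2\pi)^{N-2}}\ ,\qquad \cA_N=\frac12\sum_o\cA_o\ .
\label{amp}
\end{equation}
Here $\cA_o$ is the Koba-Nielsen integral with three points fixed at $0$, $1$ and $x_N=\infty$, and $o$ runs over the $(N-1)!$ cyclic orderings. Thus $\cA_3=1$ and $\cA_4$ is the sum of the three Euler beta functions. {\it The tree diagrams of the WS action give the $N$-tachyon string amplitude for every $N$.} That an amplitude appears as the residue of a collision of vertex operators is an old idea \cite{KS}, used also in \cite{CS,AW}. Eq.~(\ref{amp}) shows that this residue is the sum of ordinary Feynman diagrams, whose vertices are defined off-shell and have no tachyon poles.

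The lowest cases illustrate the result. The cubic vertex tends to $1/2\pi$ on-shell from every direction. With two legs on-shell, (\ref{bg}) gives $B_3=-\kappa(\lambda_3)I(1,2)$, which does not vanish. The ambiguity of the cubic vertex and the vanishing of exchange diagrams, found in \cite{Fr} and carried over in \cite{CFGNO}, are therefore features of the linear coordinates only. Removing the exchange diagrams from $M_4$ we obtain the on-shell quartic vertex
\begin{equation}
B_4=\frac{\cA_4}{4\pi^2}+\sum_{\lambda=\lambda_{12},\lambda_{13},\lambda_{23}}
\frac{\Gamma(2\lambda)}{\Gamma^2(\lambda)}\,\frac{\Gamma^2(-\lambda)}{\Gamma^4\big(\frac{1-\lambda}{2}\big)}\ .
\end{equation}
As $\lambda_{12}\to0$ the first term behaves as $-1/(2\pi^2\lambda_{12})$ and the second as $+1/(2\pi^2\lambda_{12})$. The tachyon pole cancels, as section 4 requires.

We close this section with the solitons of \cite{CFGNO}. They were found in the scheme in which the propagator is $D(\tau)+\nu$ for $\tau\neq0$, with $\nu=1$. In codimension one the two-derivative equation gives $W=\frac12x^2-1$, and a tension ratio $e\sqrt{2\pi}$ instead of $2\pi$.

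The shift of $D$ multiplies $I_n$ by $\exp(-\nu\sum_{i<j}a_{ij})$. Up to the redefinition $\phi\to e^{-\nu\triangle/2}\phi$, which preserves (\ref{lin}), it acts on $1-T_R$ as the heat operator $e^{\nu\triangle/2}$. For $\phi=\alpha+\frac12mx^2$ the average (\ref{tr}) is Gaussian and equals $e^{-\phi+\gamma m}\Gamma(1+m)$, where $\gamma$ is Euler's constant \cite{W93}. On this family the whole series can therefore be summed:
\begin{equation}
1-T_R=\frac{z}{\sqrt{2\pi(\nu+1/m)}}\exp\Big(-\frac{x^2}{2(\nu+1/m)}\Big)\ ,\qquad
z=\sqrt{\frac{2\pi}{m}}\,e^{-\alpha+\gamma m}\,\Gamma(1+m)\ .
\end{equation}
Write $\Gamma(1+m)=\sqrt{2\pi m}\,(m/e)^me^{\mu(m)}$, with $\mu=1/(12m)+O(m^{-3})$. The flow $dm/dt=m$, $d\alpha/dt=\alpha+m$ becomes
\begin{equation}
\frac{d}{dt}\frac1m=-\frac1m\ ,\qquad \frac{d\log z}{dt}=\log\frac{z}{2\pi}+m\mu'(m)-\mu(m)\ .
\end{equation}
It extends continuously to the end-point $1/m=0$ and vanishes there at $z=2\pi$. For $\nu=1$ this fixed point is the smooth profile
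\begin{equation}
W=\frac12x^2-\frac12\log2\pi\ ,\qquad S=2\pi K\,{\rm Vol}_{25}\ .
\end{equation}
The higher derivative terms leave the shape of the soliton unchanged and correct only its constant term. The exact tension is of course the one found in \cite{KMM}, where the brane lies at infinite coupling.

\section{Field redefinition to the cubic theory}

Let $-\Psi$ be the tachyon of the cubic theory in Siegel gauge. Integrating out the other fields at tree level gives
\begin{equation}
S_C=-T_{25}\,\cS_C\ ,\qquad \cS_C=2\pi^2\sum_{N\geq2}\frac{1}{N!}\int d^{26}x\,C_N(\Psi^N)\ ,
\end{equation}
with $C_2=\lambda$, $C_3=2\,(3\sqrt3/4)^{\lambda_1+\lambda_2+\lambda_3}$ and the normalization of \cite{Sen}. We shall use two standard properties of this action, which we quote without rederiving them.
\begin{itemize}
\item[(a)] $C_N$ is a symmetric meromorphic function of the $a_{ij}$. Its only singularities are the poles of the fields integrated out, at $\lambda_b=2,4,\dots$ This is the level expansion of the off-shell tree diagrams \cite{Sa,Ta,FGN}. Odd levels are absent by twist symmetry, see for instance \cite{CST}.
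\item[(b)] On-shell, the tree diagrams with a given cyclic ordering $o$ add up to $\cA_o$ \cite{Gi,GMW,Zw}. The amplitudes of $\cS_C$ are therefore $M_N^C=2\pi^2\sum_o\cA_o=(2\pi)^2\cA_N$.
\end{itemize}
What follows applies to any action with this kinetic term and with properties (a) and (b).

We look for a redefinition
\begin{equation}
\Psi=F(U)=\sum_{n\geq1}\frac{1}{n!}f_n(U^n)\qquad\mbox{with}\qquad S_C[F(U)]=S[U]-K\,{\rm Vol}\ .
\label{F}
\end{equation}
The problem has content only if the $f_n$ are required to be regular. If poles at $\lambda=0$ were allowed, every interaction could be removed.

The quadratic terms of (\ref{F}) give $2\pi^2T_{25}f_1^2=Kg$. If $f_2$ is finite on-shell, the cubic terms give $4\pi^2T_{25}f_1(0)^3=K/2\pi$. Together these imply $f_1(0)=1/2\pi$ and $K=T_{25}$, which is the necessary condition of \cite{GhS,CFGNO}. From now on $K=T_{25}$, so that
\begin{equation}
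f_1(\lambda)=\sqrt{g(\lambda)/2\pi^2}\ .
\end{equation}
By (\ref{g}), $g$ is negative inside the intervals
\begin{equation}
\cC=\bigcup_{j\geq0}\Big[-1-j,\,-\frac12-j\Big]\ .
\end{equation}
No real redefinition can exist there, as noted for the first interval in \cite{CST}. Each interval joins a simple zero of $g$ to a simple pole, so $f_1$ is single-valued, holomorphic and non-zero on $\mathbb C\setminus\cC$.

For $N\geq3$ momenta with zero sum, let $X_N$ be the set of complex $a_{ij}$ such that
\begin{equation}
\sigma(P)\notin\{-2,-4,\dots\}\ ,\qquad \lambda_b\notin\cC\cup\{2,4,\dots\}
\label{X}
\end{equation}
for all families $P$ and all non-empty proper subsets $b$. These conditions exclude only the massive singularities of the two actions and the cuts of $f_1$. The open set $X_N$ contains zero momentum and a dense part of the mass-shell. Neither the tachyon resonances nor the thresholds $\lambda_b=0$ are removed from it. If the momenta are added up in $m\geq3$ groups, a point of $X_N$ is sent to a point of $X_m$. We regard $f_n$ as a function of $k_1,\dots,k_n$ and $k_{n+1}=-\sum_ik_i$.

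We shall prove that {\it for $K=T_{25}$ eq.~(\ref{F}) has a solution in which every $f_n$, $n\geq2$, is holomorphic on $X_{n+1}$.}

We proceed by induction on $N\geq3$. Suppose that $f_1,\dots,f_{N-2}$ have been found, let $F$ be the corresponding polynomial, and suppose that the vertices $V_m$ of $\cS'=\cS_C\circ F$ equal $B_m$ for $m<N$. By (\ref{comp}) and (a), $V_N$ is holomorphic on $X_N$. By section 4 so is $B_N$, and hence so is
\begin{equation}
E_N=V_N-B_N\ .
\end{equation}
This is the step that fails in the linear coordinates.

We claim that $E_N$ vanishes on-shell. Take an on-shell point of $X_N$ with $\lambda_b\neq0$ for $2\leq|b|\leq N-2$, move $\lambda_N$ slightly away from zero, and let $U$ be the solution (\ref{pert}) for the action $\cS'$. Since $f_1\neq0$, the derivative of $F$ is invertible order by order. Therefore $\Psi=F(U)$ solves the equation of motion of $\cS_C$, with $\Psi(\{i\})=f_1(0)$. Moreover $\Psi(A)-f_1(\lambda_N)U(A)$ involves only the $U(b)$ with $b\neq A$, and stays finite as $\lambda_N\to0$. Applying (\ref{lsz}) to both actions, with $\kappa=2\pi^2\lambda f_1^2$, we find for the amplitude of $\cS'$
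\begin{equation}
M'_N=f_1(0)^NM^C_N=\frac{\cA_N}{(2\pi)^{N-2}}=M_N\ ,
\end{equation}
where (b) and (\ref{amp}) have been used. All the lower vertices of $\cS'$ and $\cS$ coincide, so $M'_N-M_N=E_N$. Thus $E_N$ vanishes at these points, and by continuity on the whole mass-shell in $X_N$.

Next we divide $E_N$ by the $\lambda_i$. By (\ref{li}), the coefficient of $a_{ij}$ in $\sum_ic_i\lambda_i$ is $c_i+c_j$. For $N\geq3$ these coefficients all vanish only if $c=0$, so the $\lambda_i$ are part of an affine coordinate system. By Taylor's theorem, $E_N$ then lies near every point in the ideal that they generate.

Each condition in (\ref{X}) restricts an affine function of the $a_{ij}$ to an open subset of $\mathbb C$, and there are finitely many such functions. Hence $X_N$ is a closed submanifold of a product of open subsets of $\mathbb C$, and so it is a Stein manifold. On a Stein manifold, a holomorphic function that lies locally in the ideal generated by finitely many global holomorphic functions lies in that ideal globally. This is a consequence of Cartan's Theorem B \cite[ch.~VII]{Ho}. Therefore
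\begin{equation}
E_N=\sum_{i=1}^N\lambda_i\,h_i\ ,
\label{div}
\end{equation}
with $h_i$ holomorphic on $X_N$. Since $E_N$ is symmetric, we can average (\ref{div}) over permutations. Then $h_N$ is symmetric in $k_1,\dots,k_{N-1}$, and the other $h_i$ follow from it by relabelling.

Finally we add to $F$ the term with kernel
\begin{equation}
f_{N-1}=-\frac{h_N}{2\pi^2f_1(\lambda_N)}\ ,
\end{equation}
which is holomorphic on $X_N$. It does not change the vertices of order lower than $N$. At order $N$ it enters only through the kinetic term of $\cS_C$, and it changes $V_N$ by $-\sum_i\lambda_ih_i=-E_N$. The two actions now agree through order $N$, and the induction is complete.

The kernels of both actions are real for real $a_{ij}$. Averaging $h_i(a)$ with $\overline{h_i(\bar a)}$ at each step makes the redefinition real as well. It is not unique, since the $h_i$ in (\ref{div}) are not.

\section{Conclusions}

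We have shown that the renormalized tachyon of \cite{CFGNO} is a regular coordinate at all tachyon resonances, to every order. The $\beta$-function, the WS action and the metric are given by the tree sums (\ref{tree}), (\ref{calS}) and (\ref{G}), whose only singularities are massive resonances. One off-shell action thus contains the exact potential, its derivative corrections and all the tachyon tree amplitudes. Given the standard properties of the cubic theory, the condition $K=T_{25}$, which was known to be necessary at third order, is also sufficient for a regular map between the two tachyon actions at every order.

These results have some limits. We have not studied the convergence of the expansion in the field, so the redefinition is not shown to reach the tachyon vacuum. Its kernels are obtained by a recursion and not in closed form. It is defined only away from the cuts $\cC$, and the higher harmonics $e^{nX^0}$ of the rolling tachyon lie at their end-points.

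Only the tachyon coupling has been switched on. The cancellation in section 4 uses little beyond the factorization (\ref{res}), and this suggests that the massive resonances could be removed in the same way once the corresponding couplings are included. We have not proved this. It would require a definition of the renormalized massive fields analogous to (\ref{tr}).

\appendix
\section{Singularities of $I(k_1,\dots,k_n)$}

Here we prove the statement made in section 3. It is enough to treat families of single labels, since the general case follows by substituting sums of momenta. The meromorphic continuation of integrals of this type is known \cite{BVZ,Su}. We derive it by a sector decomposition in the manner of \cite{Sp}, because we also need the residues and the absence of poles at odd levels.

Let $I[\chi]$ be the integral (\ref{In}) with a smooth rotation invariant function $\chi$ inserted. It converges for ${\rm Re}\,a_{ij}>0$. Fix the cyclic order of the $n$ points and cut the circle at the largest gap $y_0\geq2\pi/n$ between neighbours. The largest gap in the remaining arc divides the points into two groups. The largest gap inside each group divides it again, and so on. This defines $n-1$ clusters $b$ with at least two points, including the whole set, each with its own largest gap $y_b$.

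Let $w_b$ be the ratio of $y_b$ to the gap of the smallest cluster that strictly contains $b$, or to $y_0$ if $b$ is the whole set. The configurations with a given order and given clusters fill the cube $0\leq w_b\leq1$, and
\begin{equation}
y_b=y_0\prod_{b'\supseteq b}w_{b'}\ ,\qquad y_0=2\pi\Big(1+\sum_b\prod_{b'\supseteq b}w_{b'}\Big)^{-1}\ .
\end{equation}
A cluster $b$ contains $|b|-1$ gaps, so the measure is $\prod_bw_b^{|b|-2}dw_b$ times a smooth positive function.

The distance along the arc between the points $i$ and $j$ is $y_b$ times a polynomial in the $w$'s that is at least one, where $b$ is the smallest cluster containing both points. This distance is at most $2\pi-2\pi/n$. Hence $|e^{i\tau_i}-e^{i\tau_j}|$ equals $\prod_{b\ni i,j}w_b$ times a smooth positive function. The sector contributes
\begin{equation}
\int_{[0,1]^{n-1}}\prod_bdw_b\,w_b^{\sigma(b)-1}\;h(w;a)\ ,
\label{sector}
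\end{equation}
with $h$ smooth in $w$ and entire in $a$.

Taylor expansion of $h$ in each $w_b$ continues (\ref{sector}) to all $a$, with at most simple poles at $\sigma(b)=0,-1,-2,\dots$ To reach any given bounded region, finitely many derivatives of $h$ suffice. If $\chi$ vanishes near the locus where all the points of $b$ coincide, then $h$ vanishes near $w_b=0$ and the poles associated with $b$ are absent.

The same decomposition applies to the integrals $\cA_o$ in (\ref{R}), also with a sufficiently differentiable function inserted. There the total length is fixed, so the poles come only from proper subsets.

To find the residues, fix a set $b$ of $m\geq2$ labels. Choose $\chi$ equal to one near the locus where the points of $b$ coincide, and supported close to it. On each hyperplane $\sigma(b)=-j$ the residue of $I_n$ is that of $I[\chi]$. For $i\in b$ put $\tau_i=\tau+s_i$, and define
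\begin{equation}
\psi(s)=\chi(s)\prod_{i<j\in b}\Big|\frac{2\sin\frac{s_i-s_j}{2}}{s_i-s_j}\Big|^{2a_{ij}}
\int\frac{d\tau}{2\pi}\prod_{l\notin b}\frac{d\tau_l}{2\pi}\ {\prod_{i<j}}'\big|e^{i\tau_i}-e^{i\tau_j}\big|^{2a_{ij}}\ ,
\end{equation}
where the primed product is over the pairs not contained in $b$. The function $\psi$ is invariant under a common shift of the $s_i$. At $s=0$ the points of $b$ act as one point of momentum $k_b$, so that $\psi(0)=I(A/b)$, where $A$ is the set of all labels.

Take the real parts of the exponents in the primed product to be large. Then $\psi$ has as many continuous derivatives as we wish. This restriction leaves a non-empty open subset of each hyperplane $\sigma(b)=-j$, which is enough to determine the residue by analyticity.

For each ordering $o$ of $b$ write $s_i=rx_i$, with $0=x_{o(1)}<\dots<x_{o(m)}=1$. Then
\begin{equation}
I[\chi]=\int_0^\infty dr\,r^{\sigma(b)-1}H(r)\ ,\qquad
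H(r)=\frac{1}{(2\pi)^{m-1}}\sum_o\int d^{m-2}x\prod_{i<j\in b}|x_i-x_j|^{2a_{ij}}\,\psi(rx)\ .
\end{equation}
Away from the poles of proper subsets of $b$, the continued $H(r)$ is a compactly supported function of the real variable $r$, again with as many derivatives as we wish. The residue at $\sigma(b)=-j$ is therefore $H^{(j)}(0)/j!$.

The substitution $x_i\to1-x_i$ permutes the orderings and leaves the product unchanged. By shift invariance it replaces $\psi(rx)$ by $\psi(-rx)$. Thus $H$ is even, and the residues at odd $j$ vanish. At $j=0$ the residue is
\begin{equation}
H(0)=R(b)\,\psi(0)=R(b)\,I(A/b)\ ,
\end{equation}
which is (\ref{res}).

\end{document}
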